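\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cc}{\curvearrowright}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Strong amenability of locally compact groups]{Strong amenability of Lie groups and of locally compact groups}
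\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a second countable real or $p$-adic Lie group is strongly
amenable if and only if each of its non-trivial quotients has a
non-trivial precompact conjugacy class. For compactly generated Lie
groups this means polynomial growth. Dimension zero is the theorem of
Frisch, Tamuz and Vahidi Ferdowsi, who asked for such an extension. For
general locally compact groups we show that both implications fail. Every
compactly generated locally compact group of polynomial growth is
strongly amenable, but so is the stabilizer of an end of a regular tree.
\end{abstract}

\maketitle

\section{Introduction}

All actions $G \cc X$ of a topological group on a compact space will be
jointly continuous, with $X$ Hausdorff and non-empty. An action is
{\em proximal} if every orbit closure in $X \times X$ meets the diagonal.
Following Glasner~\cite{Gl76}, $G$ is {\em strongly amenable} if it fixes
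a point whenever it acts proximally, or equivalently if its only minimal
proximal action is the one on a point. Glasner proved that nilpotent
groups are strongly amenable, and later constructed proximal actions of
certain Lie groups~\cite{Gl83}. Frisch, Tamuz and Vahidi
Ferdowsi~\cite{FTV} proved that the countable groups that fail to be
strongly amenable are those with a non-trivial quotient in which all
non-trivial conjugacy classes are infinite. Glasner, Tsankov, Weiss and
Zucker~\cite{GTWZ} showed that such a quotient even has a free minimal
proximal action.

It was asked in~\cite{FTV} whether this characterization extends to a
larger class of topological groups, with compact or precompact conjugacy
classes in place of finite ones. We show that it extends to Lie groups,
and that it does not extend to all locally compact groups.

Call an element of a locally compact group {\em bounded} if its conjugacy
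class is precompact, and call the group {\em ICC} if it is non-trivial
and its only bounded element is the identity $e$. Quotients are always
taken by closed normal subgroups. By a {\em Lie group} we mean a second
countable Lie group over $\R$ or over some $\Q_p$. It need not be
connected or compactly generated, and the Lie groups of dimension zero
are the countable discrete groups.

\begin{maintheorem}\label{thm:main}
A Lie group is strongly amenable if and only if none of its quotients is
ICC. In particular, the strongly amenable compactly generated Lie groups
are those of polynomial growth.
\end{maintheorem}

The second statement follows from the first by a theorem of Losert,
recalled below. By~\cite{Gu,Je}, a connected real Lie group is therefore
strongly amenable exactly when all the eigenvalues of all the maps
$\Ad(g)$ have modulus one. One cannot use compact conjugacy classes in
place of precompact ones: if $\Z$ acts on $\R^2$ by an irrational
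rotation, then $\R^2\rtimes\Z$ has polynomial growth, and $\{e\}$ is its
only compact conjugacy class.

The actions that we construct are free, so that we also extend the
theorem of~\cite{GTWZ}.

\begin{maintheorem}\label{thm:free}
Let $G$ be a second countable locally compact ICC group. If $G$ is a Lie
group, or if $G$ is not totally disconnected, then $G$ has a free,
minimal, proximal action on a compact metrizable space.
\end{maintheorem}

This applies, for example, to $\mathrm{PSL}_n(\R)$ and
$\mathrm{PSL}_n(\Q_p)$ for $n\geq 2$, and to the affine group of the
line. Our last theorem determines which parts of Theorem~\ref{thm:main}
hold for all locally compact groups. Here $\widehat\Q$ is the compact
dual of the discrete group $\Q$, and $\Q^\times$ is discrete.

\begin{maintheorem}\label{thm:lc}
\leavevmode
\begin{enumerate}
\item Every compactly generated locally compact group of polynomial
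  growth is strongly amenable.
\item The group $\widehat\Q\rtimes\Q^\times$ is not strongly amenable,
  although each of its non-trivial quotients has a non-trivial element
  whose conjugacy class is compact.
\item Let $\cT$ be a regular tree of finite degree at least three. The
  stabilizer in $\Aut(\cT)$ of an end of $\cT$ is compactly generated,
  ICC, and strongly amenable.
\end{enumerate}
\end{maintheorem}

The proof of Theorem~\ref{thm:free} takes from~\cite{FTV} the notion of a
witness shift, and the plan of building one from switching elements, a
random configuration and a packing by blocks of two sizes. The union
bound in that plan fails for general locally compact groups, as
Theorem~\ref{thm:lc}(3) shows. We isolate an entropy condition on
conjugation under which it can be carried out, and verify the condition
for the groups of Theorem~\ref{thm:free}. We also replace the Baire
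category argument of~\cite{FTV} by an inverse limit, which yields
freeness directly.

We do not obtain an intrinsic characterization of strong amenability for
all totally disconnected groups, and our construction does not apply to
uncountable discrete groups.

\subsection*{The hypercenter, universal actions, and connected groups}

The {\em $FC^-$-hypercenter} $\zeta(G)$ of a locally compact group is
obtained by dividing out the closure of the subgroup of bounded elements,
and repeating this transfinitely. It is the smallest closed normal
subgroup whose quotient has no non-trivial bounded elements, so
$\zeta(G)=G$ if and only if $G$ has no ICC quotients. Losert proved that
a compactly generated locally compact group satisfies $\zeta(G)=G$ if and
only if it has polynomial growth; see~\cite[Theorem 1]{Lo2}
and~\cite[Theorem 1.12]{Lo4}.

Let $G\cc\partial_pG$ be the universal minimal proximal
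action~\cite[Section II.4]{Gl76}. If $G$ is a Lie group then $\zeta(G)$
acts trivially on $\partial_pG$, by Proposition~\ref{prop:bounded} below.
Theorem~\ref{thm:free}, applied to $G/\zeta(G)$, now gives the following.

\begin{corollary}
For a Lie group $G$, the stabilizer of every point of $\partial_pG$ is
$\zeta(G)$.
\end{corollary}

Trees behave differently. The stabilizer of an end is cocompact in
$\Aut(\cT)$, and so it acts proximally whenever $\Aut(\cT)$ does. By
Theorem~\ref{thm:lc}(3) it then fixes a point. Hence every minimal
proximal action of $\Aut(\cT)$ is a factor of the space of ends, which is
itself minimal and proximal.

\begin{corollary}
$\partial_p\Aut(\cT)$ is the space of ends of $\cT$. In particular, this
action is faithful and is not free.
\end{corollary}

Finally, an ICC quotient of $G$ factors through $G/K$ for every compact
normal subgroup $K$, and if $G\cc X$ has more than one point then so does
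$X/K$ when $K$ is small enough. With the Gleason--Yamabe
theorem~\cite{MZ} this yields:

\begin{corollary}
Theorem~\ref{thm:main} holds for every locally compact group that has
arbitrarily small compact normal subgroups with Lie quotients. In
particular, a connected locally compact group is strongly amenable if and
only if it has polynomial growth.
\end{corollary}

For countable groups, strong amenability is equivalent to the
Choquet--Deny property~\cite{FHTV,FTV}. B\'enard and Frisch~\cite{BF}
recently showed that a connected real Lie group is Choquet--Deny if and
only if its commutator subgroup consists of bounded elements. For these
groups strong amenability is thus strictly weaker. By~\cite{Az,Gu} and
Theorem~\ref{thm:main}, it is equivalent to the Choquet--Deny property
for spread-out measures.

\section{Overview of the proofs of Theorems~\ref{thm:main} and~\ref{thm:free}}

We begin with the easier direction of Theorem~\ref{thm:main}. Recall that
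$G\cc Z$ is {\em distal} if the orbit closure of a pair of distinct
points never meets the diagonal.

\begin{lemma}\label{lem:fix}
Let $G\cc X$ be minimal and proximal. Let $G\cc Z$ be another action on a
compact space, and let $\phi_1,\ldots,\phi_k\colon Z\to G$ be continuous
maps with $\phi_i(gz)=g\phi_i(z)g^{-1}$.
\begin{enumerate}
\item For each $x\in X$ there is a $z\in Z$ such that
  $\phi_1(z),\ldots,\phi_k(z)$ all fix $x$.
\item If $Z$ is distal, then every $\phi_i(z)$ acts trivially on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $W=\{(x,z): \phi_i(z)x=x \text{ for all } i\}$ is closed and
invariant. Take any $(x,z)$. By repeated use of proximality there is a
net $g_\alpha$ along which $x,\phi_1(z)x,\ldots,\phi_k(z)x$ all tend to
one point $x'$, and we may assume that $g_\alpha z\to z'$. Since
$g_\alpha\phi_i(z)x=\phi_i(g_\alpha z)g_\alpha x$, we have
$(x',z')\in W$. So $W$ is non-empty, and it projects onto $X$ by
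minimality. This is (1). In (2) we may assume that $Z$ is minimal, since
orbit closures in a distal action are minimal. The product of a minimal
proximal action and a minimal distal one is
minimal~\cite[Corollary II.1.3]{Gl76}, and so $W=X\times Z$.
\end{proof}

\begin{proposition}\label{prop:bounded}
A Lie group with a faithful, minimal, proximal action has no non-trivial
bounded elements.
\end{proposition}
\begin{proof}
Let $G$ be a Lie group with a non-trivial bounded element. By
Lemma~\ref{lem:fix}(2) it is enough to find a compact
conjugation-invariant set $Z\not\subseteq\{e\}$ on which conjugation is
distal.

Suppose that $G$ has a compact normal subgroup $K\neq\{e\}$. If $K$ is
finite or $p$-adic, then it is a topologically finitely generated
profinite group~\cite[Chapter 8]{DDMS}. Its open characteristic subgroups
then separate points, and we can take $Z=K$. Otherwise the identity
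component $K^0$ is a non-trivial compact real Lie group. If its center is
non-trivial then it has a non-trivial finite characteristic subgroup,
which we take as $Z$. If its center is trivial then it is semisimple, its
automorphisms preserve the metric given by the Killing form, and we take
$Z=K^0$.

In a locally compact group without non-trivial compact normal subgroups,
the bounded elements form a closed subgroup isomorphic to
$\R^q\times\Gamma$ with $\Gamma$ discrete; see~\cite{WY}
and~\cite[Proposition 2.4]{Co}. If $q=0$ we take $Z$ to be a finite
conjugacy class. If $q>0$ then $G$ acts linearly on $\R^q$ with bounded
orbits. It thus preserves a norm, and we take $Z$ to be the unit ball.
\end{proof}

\subsection{Shifts of closed sets}
From here until the end of \S\ref{sec:limit}, $G$ is a second countable
locally compact group, $m$ is a left Haar measure, and $d$ is a
compatible left-invariant metric whose bounded sets are
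precompact~\cite{St}. We write $B_r$ for the open ball of radius $r$
around $e$. A set is {\em $r$-separated} if its distinct points are at
distance at least $r$. Comparing Haar measures, the number of points of
such a set in a ball of radius $R$ is bounded in terms of $r$ and $R$.

The space $\mathcal F$ of closed subsets of $G$, with the Chabauty
topology, is compact and metrizable, and $G$ acts on it continuously by
left translation. In this topology $A_n\to A$ if every point of $A$ is a
limit of points $a_n\in A_n$, and every limit of such points along a
subsequence belongs to $A$. A {\em shift} is a non-empty closed invariant
subset of some $\mathcal F^k$. Two elements of $\mathcal F^k$
{\em agree on} $E\subseteq G$ if their corresponding coordinates have the
same intersection with $E$. For open $E$ this is a closed relation.

\begin{definition}
A shift $T$ is {\em strongly irreducible}, with constant $D>0$, if for
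every family of sets $E_\alpha\subseteq G$ at pairwise distance at least
$D$, and all $t_\alpha\in T$, some $t\in T$ agrees with $t_\alpha$ on
$E_\alpha$ for every $\alpha$.
\end{definition}

A product of two strongly irreducible shifts is strongly irreducible. The
next definition adapts the witness shifts of~\cite{FTV}, asking for close
points instead of common ones.

\begin{definition}
Let $R\geq1$. A shift $S\subseteq\mathcal F$ is an {\em $R$-witness
shift} if its members are $R$-separated, and if for all $A,A'\in S$ there
are $a\in A$ and $a'\in A'$ with $d(a,a')<1/R$.
\end{definition}

\subsection{The role of entropy}
We first explain informally what changes when $G$ is not discrete. One
chooses a separated set $s$ at random, and gives each pair $g,h\in G$
many chances to have both $gy$ and $hy$ near $s$, with $y$ ranging over a
finite set $Y$. A given pair fails with probability exponentially small
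in $|Y|$. In a discrete group only polynomially many pairs matter. In
general there is a continuum of them, and replacing $g$ by $gv$ moves
$gy$ by $y^{-1}vy$. We can therefore identify $g$ with $gv$ only when
$v\in\bigcap_{y\in Y}yUy^{-1}$, for a small neighborhood $U$ of $e$. This
intersection must not be exponentially small.

\begin{definition}\label{def:entropy}
$G$ has {\em zero entropy} if $e$ has a basis of compact symmetric
neighborhoods $U$, for each of which there is a sequence of finite sets
$Y\subset G$ with $|Y|\to\infty$, such that the sets $yU$, $y\in Y$, are
pairwise disjoint, and
\begin{equation}\label{eq:entropy}
\frac{\max_{y\in Y}m(yUy^{-1})}{m\big(\bigcap_{y\in Y}yUy^{-1}\big)}
\leq 2^{o(|Y|)} .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:entropy}
Let $G$ be ICC. If $G$ is a Lie group, or is not totally disconnected,
then it has zero entropy.
\end{proposition}

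\subsection{Constructing witness shifts}
The random construction gives a single set that has the witness property
in a bounded region.

\begin{proposition}\label{prop:finite}
Let $G$ be ICC with zero entropy, and let $R\geq1$. There are an
$R$-separated set $s\subset G$ and a precompact symmetric open set
$\Lambda\ni e$ such that for all $g,h\in\overline\Lambda^2$ there is an
$a\in G$ with
$$aB_{R+1}\subseteq\Lambda,\qquad d(ga,s)<\frac1{2R},\qquad
d(ha,s)<\frac1{2R}.$$
\end{proposition}

We then copy pieces of $s$ into the blocks of a packing of $G$.

\begin{proposition}\label{prop:witness}
Let $G$ be ICC with zero entropy. For every $R\geq1$ there is a strongly
irreducible $R$-witness shift.
\end{proposition}

\subsection{From witness shifts to proximal actions}
In the last step we use a sequence of witness shifts. The points of each
one mark places at which all the earlier ones show a prescribed pattern.

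\begin{proposition}\label{prop:limit}
If $G$ has a strongly irreducible $R$-witness shift for every $R\geq1$,
then it has a free, minimal, proximal action on a compact metrizable
space.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:free}]
Theorem~\ref{thm:free} is the combination of
Propositions~\ref{prop:entropy}, \ref{prop:witness} and~\ref{prop:limit}.
Let $G$ be a Lie group, so that its quotients are Lie groups too. If one
of them is ICC, Theorem~\ref{thm:free} provides a proximal action of $G$
without fixed points. Conversely, if $G$ has a minimal proximal action on
more than one point, then the quotient by the kernel of this action is
ICC, by Proposition~\ref{prop:bounded}.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:entropy}}
An ICC group has no non-trivial compact normal subgroups. In particular,
if $G$ is discrete then it is infinite, and we can take $U=\{e\}$ and
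arbitrary sets $Y$. Two cases remain.

\subsubsection*{The identity component $G^0$ is non-trivial}
By the Gleason--Yamabe theorem, $G^0$ has a largest compact normal
subgroup, and the quotient by it is a real Lie group. This subgroup is
normal in $G$, and hence trivial. So $G^0$ is a real Lie group without
non-trivial compact normal subgroups. Let $\mathfrak g$ be its Lie
algebra, let $q=\dim\mathfrak g$, and let $\mathfrak b_r$ be the closed
ball of radius $r$ for some norm on $\mathfrak g$.

Let $H\leq G$ be an open subgroup with $H/G^0$ compact. By the same
theorem, $H$ has arbitrarily small compact normal subgroups $K$ such that
$H/K$ is a real Lie group. Then $KG^0$ is open, and it is the direct
product $K\times G^0$ because $K\cap G^0$ is trivial. The sets
$U=K\exp(\mathfrak b_r)$ thus form a basis of compact symmetric
neighborhoods of $e$. Fix one of them.

There is a non-zero $\eta\in\mathfrak g$ with $\ad\eta$ nilpotent.
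Indeed, if $\mathfrak g$ has a non-zero abelian ideal we choose $\eta$ in
it. Otherwise $\mathfrak g$ is semisimple, it is not of compact type
since $G^0$ is not compact, and we choose a restricted root vector. A
one-parameter subgroup is either proper or precompact. If $\exp(\R\eta)$
were precompact, the polynomial $t\mapsto\Ad(\exp t\eta)$ would be
bounded. Then $\ad\eta=0$, and the closure of $\exp(\R\eta)$ would be a
non-trivial compact central subgroup of $G^0$. So $t\mapsto\exp t\eta$ is
proper, and for large $t$ the element $a=\exp t\eta$ has pairwise
disjoint translates $a^jU$.

Let $Y=\{a^j:0\leq j<n\}$. Since $a$ centralizes $K$ and $\Ad(a)$ is
unipotent, $m(yUy^{-1})=m(U)$ and $\|\Ad(y^{-1})\|\leq Cn^q$ for
$y\in Y$, with $C$ independent of $n$. Hence $\bigcap_y yUy^{-1}$
contains $K\exp(\mathfrak b_{r/(Cn^q)})$, and the ratio
in~\eqref{eq:entropy} is $O(n^{q^2})$.

\subsubsection*{$G$ is a $p$-adic Lie group of dimension $q>0$}
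The open uniform pro-$p$ subgroups $U$ form a basis at $e$, and the
$p^k$-th powers in such a group form an open subgroup $U^{p^k}$ of index
$p^{kq}$~\cite[Chapters 4 and 8]{DDMS}. Fix $U$. The size of each
$U$-orbit in $G/U$ is a power of $p$. On an orbit of size at most $p^k$
the subgroup $U^{p^k}$ acts trivially, since all cycle lengths are powers
of $p$. If the orbits had bounded size, the kernel of $G\cc G/U$ would be
a compact open normal subgroup, and $G$ would be discrete. So the orbit
sizes
$$[U:U\cap yUy^{-1}]=\frac{m(U)}{m(U\cap yUy^{-1})}$$
are unbounded. The orbit of $y^{-1}U$ has size
$m(yUy^{-1})/m(U\cap yUy^{-1})$. Replacing $y$ by $y^{-1}$ when
$m(yUy^{-1})>m(U)$, we obtain elements $y$ with $m(yUy^{-1})\leq m(U)$
for which the orbit of $yU$ has arbitrarily large size $p^k$.

Let $Y\subset Uy$ be a set of representatives of the cosets in this
orbit. Conjugation by $U$ preserves $m$, so the numerator
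in~\eqref{eq:entropy} is at most $m(U)$. The denominator is at least
$m(U^{p^k})$. The ratio is thus at most $p^{kq}=|Y|^q$.\qed

\subsection{Proof of Proposition~\ref{prop:finite}}
Let $\delta=1/(6R)$, and consider the compact set
$C=\{z:\delta\leq d(e,z)\leq 2R+2\}$. Since $G$ is ICC, each $z\in C$ has
a conjugate outside $C$. By compactness there is a finite set $F\ni e$,
which replaces the switching element of~\cite{FTV}, such that
\begin{equation}\label{eq:switch}
\text{for every $z\in G$ there is an $f\in F$ with $f^{-1}zf\notin C$.}
\end{equation}
Choose $U$ as in Definition~\ref{def:entropy}, so small that
$f^{-1}U^2f\subseteq B_\delta$ for all $f\in F$. Let $B$ be an open ball
around $e$ that contains $U$ and $FB_{R+1}$.

Let $Y$ be a member of the sequence associated with $U$, and let $n=|Y|$.
All asymptotics are along this sequence, with $F$, $U$ and $B$ fixed.
Conjugation multiplies $m$ by a constant, so the conditions on $Y$ are
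unchanged by left translation, and we may assume that $e\in Y$. Put
$$V=\bigcap_{y\in Y}yUy^{-1}\subseteq U,\qquad \Lambda=BY^{-1}YB.$$
The set $\Lambda$ is precompact, symmetric and open, and it contains
$YFB_{R+1}$. As $\Lambda$ is open, $\overline\Lambda^2\Lambda=\Lambda^3$.

\begin{claim}\label{clm:net}
There is a set $Q$ with $|Q|\leq2^{o(n)}$ and
$\overline\Lambda^2\subseteq QV^2$.
\end{claim}
\begin{proof}
Let $N(E)$ be the least number of left translates of $U^2$ that cover
$E$, so that $N(EE')\leq N(E)N(U^2E')$. We first bound $N(U^2z)$ for
$z=y^{-1}y'$ with $y,y'\in Y$. Choose a maximal family of $w_i\in U^2$
such that the sets $w_izU$ are disjoint. By maximality the sets $w_izU^2$
cover $U^2z$. Since $y^{-1}Vy\subseteq U\cap zUz^{-1}$, the sets
$w_iy^{-1}Vy$ are disjoint subsets of $U^3$. By~\eqref{eq:entropy},
$$N(U^2z)\leq\frac{m(U^3)}{m(y^{-1}Vy)}
=\frac{m(U^3)}{m(U)}\cdot\frac{m(yUy^{-1})}{m(V)}\leq2^{o(n)},$$
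uniformly in $z$. Now $\Lambda^3$ is a union of at most $n^6$ sets
$Bz_1B^2z_2B^2z_3B$ with $z_i\in Y^{-1}Y$. Hence
$N(\Lambda^3)\leq2^{o(n)}$, and so $m(\Lambda^3)\leq2^{o(n)}$.

Let $Q\subseteq\overline\Lambda^2$ be maximal such that the sets $gV$,
$g\in Q$, are disjoint. Then $\overline\Lambda^2\subseteq QV^2$ and
$|Q|\leq m(\Lambda^3)/m(V)$. Finally $m(V)\geq2^{-o(n)}m(U)$,
by~\eqref{eq:entropy} and because $e\in Y$.
\end{proof}

Fix a maximal $\delta$-separated set $\mathcal N\subseteq G$, and for
each $x\in G$ a point $\nu(x)\in\mathcal N$ with $d(x,\nu(x))<\delta$.
Toss independent fair coins at the points of $\mathcal N$. Let $s$
consist of the points $b\in\mathcal N$ that show heads, while all other
points of $\mathcal N\cap bB_R$ show tails. Then $s$ is $R$-separated.
The event $E_x=\{\nu(x)\in s\}$ depends only on the coins in $xB_{R+1}$,
and its probability is at least some $\theta>0$ that depends on neither
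$x$ nor $n$.

Fix $g,h\in Q$. For each $y\in Y$, apply~\eqref{eq:switch} to
$z=(gy)^{-1}hy$ to obtain $f\in F$, and define
$$E^y=\begin{cases}
E_{gyf}&\text{if } d(gyf,hyf)<\delta,\\
E_{gyf}\cap E_{hyf}&\text{if } d(gyf,hyf)>2R+2.
\end{cases}$$
In the second case the two events are independent, so in both cases $E^y$
has probability at least $\theta^2$. When $E^y$ occurs, $gyf$ and $hyf$
are at distance less than $2\delta$ from $s$.

The event $E^y$ depends only on the coins in $gyB\cup hyB$. Since the
sets $yU$ are disjoint, a left translate of $B^2$ contains at most
$M=m(B^2U)/m(U)$ points of $Y$. Hence each of the sets $gyB\cup hyB$
meets at most $4M$ of the others, and we can select at least $n/(4M+1)$
of them that are pairwise disjoint. The corresponding events are
independent. So the probability that, for some $g,h\in Q$, none of the
events $E^y$ occurs is at most
$$|Q|^2(1-\theta^2)^{n/(4M+1)}.$$
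By Claim~\ref{clm:net} this is less than one for large $n$. Fix such an
$n$, and an outcome $s$ in which some $E^y$ occurs for every pair from
$Q$.

Now let $g,h\in\overline\Lambda^2$, and write $g=g_0v$ and $h=h_0w$ with
$g_0,h_0\in Q$ and $v,w\in V^2$. There is an $a=yf\in YF$ such that
$g_0a$ and $h_0a$ are at distance less than $2\delta$ from $s$. Both
$a^{-1}va$ and $a^{-1}wa$ lie in $f^{-1}U^2f\subseteq B_\delta$, so
$d(ga,g_0a)<\delta$ and $d(ha,h_0a)<\delta$. As $3\delta=1/(2R)$ and
$aB_{R+1}\subseteq\Lambda$, the proposition follows.\qed

\subsection{Saturated packings}
The following lemma is a version, for locally compact groups and any
number of types, of the saturated packings of~\cite{FTV}.

\begin{lemma}\label{lem:packing}
For $1\leq i,j\leq k$ let $O_{ij}$ be a precompact open neighborhood of
$e$, with $O_{ji}=O_{ij}^{-1}$. Let $P$ be the set of
$(C_1,\ldots,C_k)\in\mathcal F^k$ such that
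\begin{enumerate}
\item $c^{-1}c'\notin O_{ij}$ whenever $c\in C_i$, $c'\in C_j$ and
  $(c,i)\neq(c',j)$;
\item $G=\bigcup_{i\leq j}C_i\overline{O_{ij}}$ for every $j$.
\end{enumerate}
Then $P$ is a strongly irreducible shift.
\end{lemma}
\begin{proof}
Both conditions are invariant. The first is closed because $O_{ij}$ is
open, and the second because $\overline{O_{ij}}$ is compact. Let
$B=B_\rho$ contain all the sets $\overline{O_{ij}}$. Suppose that we are
given sets $E_\alpha$ at pairwise distance at least $4k\rho$, and
$(C_1^\alpha,\ldots,C_k^\alpha)\in P$. We construct $C_1,\ldots,C_k$ in
this order, so that (1) and (2) hold for indices up to $j$, and so that
$C_j$ agrees with $C_j^\alpha$ on $E_\alpha B^{2(k-j)}$, where
$B^0=\{e\}$. The empty family will show that $P$ is non-empty.

At step $j$, start with
$$C_j=\bigcup_\alpha\big(C_j^\alpha\cap E_\alpha B^{2(k-j)+1}\big).$$
Condition (1) holds, because points that come from different $\alpha$ are
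more than $\rho$ apart, and because for $i<j$ the set $C_i$ agrees with
$C_i^\alpha$ on $E_\alpha B^{2(k-j)+2}$. By this agreement, and by (2)
for the given tuples, $\bigcup_{i\leq j}C_i\overline{O_{ij}}$ already
contains every $E_\alpha B^{2(k-j)}$. As long as this union is not $G$,
add to $C_j$ a point outside it, continuing transfinitely if necessary.
This preserves (1), adds no points to any $E_\alpha B^{2(k-j)}$, and ends
with (2) satisfied. The resulting set is closed, since by (1) it is
uniformly discrete.
\end{proof}

Our first application is the standard use of colorings to obtain
freeness.

\begin{lemma}\label{lem:free}
For every $R>0$ there is a strongly irreducible shift in which no element
of $B_R\setminus\{e\}$ fixes a point.
\end{lemma}
\begin{proof}
Let $k$ exceed the size of every $1$-separated subset of
$\overline{B_{R+2}}$. Apply Lemma~\ref{lem:packing} with $O_{ii}=B_{R+2}$
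and with $O_{ij}=B_1$ for $i\neq j$, and let $(C_1,\ldots,C_k)\in P$.
Some $C_j$ contains a point $c\in\overline{B_1}$. For otherwise, by (2),
every $C_j$ would meet $\overline{B_{R+2}}$, and by (1) this would
contradict the choice of $k$. If $g\in B_R$ fixes $(C_1,\ldots,C_k)$,
then $gc\in C_j$ and $d(c,gc)<R+2$. By (1), $g=e$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:witness}}
Let $s$ and $\Lambda$ be given by Proposition~\ref{prop:finite}. Put
$Z_1=\Lambda^3$ and $Z_2=\Lambda$, and let $P$ be the shift of
Lemma~\ref{lem:packing} for $k=2$ and $O_{ij}=Z_iZ_j$. Condition (1) says
that the {\em blocks} $cZ_i$, for $i\in\{1,2\}$ and $c\in C_i$, are
pairwise disjoint. Consider the finite sets
$s_i=\{x\in s:xB_R\subseteq Z_i\}$, and define
$$\psi(C_1,C_2)=C_1s_1\cup C_2s_2.$$
The map $\psi$ is continuous and equivariant, and $\psi(C_1,C_2)\cap E$
is determined by the sets $C_i\cap E\Lambda^3$. Hence $S=\psi(P)$ is a
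strongly irreducible shift. Its members are $R$-separated, since $s$ is,
and since the $R$-ball around each point lies inside the block of that
point.

Let $A=\psi(C_1,C_2)$ and $A'=\psi(C_1',C_2')$. By (2) with $j=1$ the set
$C_1$ is non-empty, and after translating both packings we may assume
that $e\in C_1$. By (2) with $j=2$ there are $i\in\{1,2\}$ and
$c\in C_i'$ with $c\in\overline{Z_i\Lambda}$. If $i=1$, write $c=gh^{-1}$
with $g,h\in\overline\Lambda^2$. If $i=2$, let $g=c$ and $h=e$. In both
cases
$$g,h\in\overline\Lambda^2,\qquad g=ch,\qquad g\Lambda\subseteq Z_1,
\qquad h\Lambda\subseteq Z_i.$$
Proposition~\ref{prop:finite} gives an $a$ with
$aB_{R+1}\subseteq\Lambda$, and points $x,x'\in s$ with $d(ga,x)$ and
$d(ha,x')$ less than $1/(2R)$. Then
$xB_R\subseteq gaB_{R+1}\subseteq Z_1$, so $x\in s_1\subseteq A$. In the
same way $x'\in s_i$, so $cx'\in A'$. Since $ga=cha$, we have
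$d(x,cx')<1/R$.\qed

\subsection{Proof of Proposition~\ref{prop:limit}}\label{sec:limit}

\begin{lemma}\label{lem:mark}
Let $T$ be a strongly irreducible shift with constant $D$, let $u\in T$,
and let $r>0$. Let $S$ be a strongly irreducible shift of
$(2r+D)$-separated sets. Then
$$T'=\{(t,A)\in T\times S:\ a^{-1}t\text{ agrees with $u$ on $B_r$ for
every }a\in A\}$$
is a strongly irreducible shift.
\end{lemma}
\begin{proof}
$T'$ is invariant. Suppose that $(t_n,A_n)\in T'$ converge to $(t,A)$.
Each $a\in A$ is a limit of points $a_n\in A_n$, and then
$a^{-1}t=\lim a_n^{-1}t_n$ agrees with $u$ on the open set $B_r$. So $T'$
is closed.

Let $D_S$ be the constant of $S$. Suppose that the sets $E_\alpha$ are at
pairwise distance at least $D_S+4r+3D$, and let
$(t_\alpha,A_\alpha)\in T'$. Choose $A\in S$ that agrees with $A_\alpha$
on $E_\alpha B_{r+D}$ for all $\alpha$. Consider the sets
$$E_\alpha'=E_\alpha\cup(A\cap E_\alpha B_{r+D})B_r,$$
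together with the balls $aB_r$ for those $a\in A$ that lie in no
$E_\alpha B_{r+D}$. All of these are at pairwise distance at least $D$.
So some $t\in T$ agrees with $t_\alpha$ on each $E'_\alpha$, and with
$au$ on each of these balls $aB_r$. Then $(t,A)\in T'$, and it agrees
with $(t_\alpha,A_\alpha)$ on $E_\alpha$. The empty family shows that
$T'$ is non-empty.
\end{proof}

We define strongly irreducible shifts $T_n$, starting from the one-point
shift $T_0=\{\emptyset\}$. Let $P_n$ be given by Lemma~\ref{lem:free}
with $R=n$, and let $D_n$ be the constant of $T_{n-1}\times P_n$. Let
$S_n$ be a strongly irreducible $(2n+D_n)$-witness shift.
Lemma~\ref{lem:mark}, applied to $T_{n-1}\times P_n$, to any of its
elements $u$, and to $r=n$, gives a strongly irreducible shift
$$T_n\subseteq T_{n-1}\times P_n\times S_n.$$
Let $X$ be the inverse limit of the $T_n$ under the projections
$T_n\to T_{n-1}$. It is non-empty, compact and metrizable. The action on
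$X$ is free, because $X$ maps equivariantly to every $P_n$.

Let $x,x'\in X$. Their $S_n$-coordinates contain points $a_n$ and $b_n$,
respectively, with $d(a_n,b_n)<1/n$. The images of $a_n^{-1}x$ and
$b_n^{-1}x'$ in $T_{n-1}$ agree on $B_n$. Along a subsequence, $a_n^{-1}x$
and $b_n^{-1}x'$ both converge. Their limits agree in every coordinate on
every ball, and so they are the same point $z$. Since
$a_n^{-1}b_n\to e$, also $a_n^{-1}x'=(a_n^{-1}b_n)b_n^{-1}x'\to z$. Hence
$X$ is proximal, and any minimal subset of $X$ is as required.\qed

\subsection{Proof of Theorem~\ref{thm:lc}(1)}
Let $G$ be a compactly generated locally compact group of polynomial
growth; these properties pass to quotients. By Losert's
theorem~\cite{Lo1}, $G$ has a compact normal subgroup $W$ such that $G/W$
is a real Lie group. Theorem~\ref{thm:main} takes care of $G/W$, and the
next lemma is our tool for $W$.

\begin{lemma}\label{lem:abelian}
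Let $G$ act continuously by automorphisms on a compact abelian group
$A\neq\{0\}$. Then $A\setminus\{0\}$ contains a non-empty compact
invariant set.
\end{lemma}
\begin{proof}
Let $M$ be the preimage in $G$ of the identity component of $G/W$. Every
open subgroup of $M$ has finite index. By Gromov's theorem~\cite{Gr}, the
finitely generated group $G/M$ is virtually nilpotent.

The dual $V=\widehat A$ is a discrete $G$-module with open stabilizers,
so its $M$-orbits are finite. We may replace $V$ by any non-zero
submodule, since this replaces $A$ by a quotient and we can take
preimages. We may thus assume that $V$ is a vector space over $\F=\F_p$,
or else that $V$ is torsion-free, in which case we put $\F=\Q$. In both
cases $V\subseteq V\otimes\F$. Inside the subgroup generated by a
non-zero $M$-orbit, choose an $M$-invariant subgroup $V_1$ such that
$V_1\otimes\F$ is a simple $\F M$-module. It is finitely generated.

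Let $H\supseteq M$ be the subgroup of those $g\in G$ for which the
$M$-modules $gV_1\otimes\F$ and $V_1\otimes\F$ are isomorphic, and let
$V_H=\sum_{h\in H}hV_1$. The subgroups $gV_H$, for $gH\in G/H$, lie in
distinct $M$-isotypic components of $V\otimes\F$. Their sum is therefore
direct, and we may assume that it is $V$.

The group $M$ has the same kernel on $V_H$ as on $V_1$, and this kernel
has finite index. So the image of $H$ in $\Aut(V_H)$ is virtually
polycyclic. By the theorem of Hall and Roseblade~\cite{Ha,Ro}, simple
modules over the integral group ring of such a group are finite. Being a
non-zero finitely generated $H$-module, $V_H$ thus has a non-zero finite
quotient module. Its non-trivial characters form a non-empty finite
$H$-invariant set $E$ of characters of $V_H$. The set
$$\{\chi\in\widehat V:(\chi\circ g)|_{V_H}\in E\text{ for all }g\in G\}$$
is compact and invariant, and it omits the trivial character. It is
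non-empty because a character can be prescribed independently on the
summands $gV_H$.
\end{proof}

Let $G\cc X$ be minimal and proximal. By Theorem~\ref{thm:main} the space
$X/W$ is a point, that is, $W$ is transitive on $X$. The intersection of
a chain of transitive compact subgroups is transitive, so there is a
minimal transitive compact normal subgroup $K$ of $G$. We assume that
$K\neq\{e\}$ and derive a contradiction.

By the Peter--Weyl theorem, $K$ has a non-trivial quotient
$S=K/\omega_0$ that is abelian, or non-abelian finite simple, or a
connected simple real Lie group with trivial center. Let $\Omega$ be the
set of $G$-conjugates of $\omega_0$, and let $N$ be their intersection.
By the minimality of $K$, the space $X/N$ is not a point. We replace $G$,
$K$ and $X$ by $G/N$, $K/N$ and $X/N$. Now $K$ embeds in
$\prod_{\omega\in\Omega}S_\omega$, where $S_\omega=K/\omega\cong S$. Let
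$L$ be the stabilizer in $K$ of a point of $X$, so that $L\neq K$. By
Lemma~\ref{lem:fix}(1), for every $k$,
\begin{equation}\label{eq:meet}
\text{every non-empty compact $G$-invariant subset of $K^k$ meets $L^k$,}
\end{equation}
where $G$ acts by conjugation.

If $S$ is abelian then so is $K$. Then $L$ is the kernel of $K\cc X$, and
it is normal in $G$. Lemma~\ref{lem:abelian}, applied to $K/L$,
contradicts~\eqref{eq:meet}.

Suppose that $S$ is non-abelian, and hence simple and perfect. We use two
standard facts. A closed subgroup of $S\times S$ that projects onto both
factors is either everything or the graph of an automorphism (Goursat's
lemma). A closed subgroup of a power of $S$ that projects onto every
factor and every pair of factors is everything (take iterated
commutators). In particular $K=\prod_\omega S_\omega$. The group $G$
permutes the factors, and the stabilizers of its action on $\Omega$ are
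open. Indeed, for $g$ near $e$ the image of $g\omega g^{-1}$ in
$S_\omega$ is a small subgroup, and hence trivial.

Fix a $k$-tuple that generates a dense subgroup of $S$, and let
$C_\omega\subseteq S_\omega^k$ be the set of its images under all
topological isomorphisms $S\to S_\omega$. It is compact, as $\Aut(S)$ is.
Applying~\eqref{eq:meet} to $\prod_\omega C_\omega$, we see that $L$
projects onto every $S_\omega$. Say that $\omega\neq\omega'$ are
{\em linked} if the projection of $L$ to $S_\omega\times S_{\omega'}$ is
the graph of an isomorphism. Since $L\neq K$, linked pairs exist. Since
$K$ is transitive on $X$, every $G$-conjugate of $L$ is a $K$-conjugate,
and so $G$ preserves the set of linked pairs.

Let $A_0<\F_2^\Omega$ be the proper closed invariant subgroup of the
functions that are constant on each linked pair. By
Lemma~\ref{lem:abelian}, applied to $\F_2^\Omega/A_0$, there is a
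non-empty compact invariant set $\mathcal A\subseteq\F_2^\Omega\setminus
A_0$. Let $p$ be a prime that is the order of an element of $S$. Let $C$
be the set of $g\in K$ such that $g^p=e$, and such that the indicator
function of $\{\omega:g_\omega\neq e\}$ belongs to $\mathcal A$. This set
is non-empty and invariant. It is compact because $e$ is isolated in
$\{g\in S:g^p=e\}$. For $g\in L$ the indicator function belongs to $A_0$,
so $C\cap L=\emptyset$. This contradicts~\eqref{eq:meet}.

Hence the trivial group is transitive on our original space $X$, which is
therefore a point.\qed

\subsection{Proof of Theorem~\ref{thm:lc}(2)}
Let $G=\widehat\Q\rtimes\Q^\times$. For $t\neq1$, multiplication by $1-t$
is onto $\widehat\Q$, and so the conjugacy class of $(x,t)$ is the
compact set $\widehat\Q\times\{t\}$. These elements generate $G$, so one
of them survives in each non-trivial quotient, and its conjugacy class
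there is compact.

The affine action $G\cc\widehat\Q$ is continuous and transitive. It is
proximal by the classical recurrence argument. Given $x,y\in\widehat\Q$,
choose integers $n_1<n_2<\cdots$ such that $n_i(x-y)$ converges. Then
$t_i=n_{i+1}-n_i$ belongs to $\Q^\times$, and $t_ix-t_iy\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:lc}(3)}
Let $G$ be the stabilizer of an end $\xi$. It acts properly and
vertex-transitively on $\cT$, and so it is compactly generated. By
transitivity, a bounded element moves all vertices by a bounded distance.
It therefore fixes every end, and is trivial. So $G$ is ICC.

The parent of a vertex is its neighbor in the direction of $\xi$. Fix a
vertex $o$, and let $\ell$ be the level function with $\ell(o)=0$ that
increases by one from parent to child. Let $\cT_v$ consist of $v$ and its
descendants, and let $\cT_v^h$ consist of those within distance $h$ of
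$v$. Let $U_h\leq G$ be the pointwise stabilizer of $\cT_o^h$. Fix a
minimal proximal action $G\cc X$.

\begin{claim}\label{clm:tree}
If $h\geq1$ and $f\in C(X)$ is $U_h$-invariant, then $f$ is
$U_{h-1}$-invariant.
\end{claim}
\begin{proof}
The group $U_{h-1}$ is generated by $U_h$ and by those
$\sigma\in U_{h-1}$ that fix every vertex outside $\cT_o$. Fix such a
$\sigma$; we show that $f\circ\sigma=f$. For a vertex $v$ and $x,y\in X$
let
$$\Delta_v(y)=\max_{gv=o}|f(\sigma gy)-f(gy)|,\qquad
D_v(x,y)=\max_{gv=o}|f(gx)-f(gy)|.$$
The maxima are over a compact subset of $G$, so these functions are
continuous. For $k\in G$ we have $\Delta_{kv}(ky)=\Delta_v(y)$ and
$D_{kv}(kx,ky)=D_v(x,y)$. Hence the sets
$$Z_v=\{(x,y):2D_v(x,y)\geq\Delta_v(y)\}$$
are closed, and $Z=\bigcap_vZ_v$ is invariant. We show that $Z$ is
non-empty.

Suppose that $(x,y)\notin Z_v$. Let $g$ attain the maximum in
$\Delta_v(y)$, and let $k=g^{-1}\sigma g$. Since $kv=v$ we have
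$\Delta_v(ky)=\Delta_v(y)$, and
$$D_v(x,ky)\geq|f(gx)-f(\sigma gy)|\geq\Delta_v(y)-D_v(x,y)
>\tfrac12\Delta_v(y).$$
So $(x,ky)\in Z_v$. The element $k$ moves only vertices of $\cT_v$ of
level at least $\ell(v)+h$. It thus fixes $\cT_w^h$ pointwise for every
$w\neq v$ with $\ell(w)\leq\ell(v)$. For such a $w$, and any $g'$ with
$g'w=o$, we have $g'kg'^{-1}\in U_h$, and so $f(g'ky)=f(g'y)$. Therefore
replacing $y$ by $ky$ changes neither $D_w$ nor $\Delta_w$.

Given finitely many vertices, start from any pair, and make this
correction wherever it is needed, visiting the vertices in order of
non-decreasing level. No step spoils an earlier one. So the sets $Z_v$
have the finite intersection property, and $Z\neq\emptyset$.

By proximality $Z$ contains a pair $(z,z)$. Then $\Delta_v(z)=0$ for all
$v$, which says that $f\circ\sigma=f$ on the orbit of $z$. This orbit is
dense.
\end{proof}

Averaging over small compact open subgroups shows that the functions with
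open stabilizer are dense in $C(X)$. Let $f$ be such a function. Every
finite set of vertices is contained in $\cT_v^h$ for some $h$ and some
ancestor $v$ of $o$, so $f$ is invariant under the pointwise stabilizer
of one of these sets. Applying Claim~\ref{clm:tree} $h$ times, with $v$
as the base vertex, we find that $f$ is invariant under the stabilizer of
$v$, which contains the stabilizer of $o$.

Thus the stabilizer of $o$ acts trivially on $X$, and so does the
stabilizer of every vertex. The union of these stabilizers is the kernel
of the homomorphism $G\to\Z$ given by $g\mapsto\ell(go)$. So $G$ acts on
$X$ through $\Z$, which is strongly amenable, and $X$ is a point.\qed

\end{document}
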